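\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Optimal comparison for the fractional Laplacian]{Optimal comparison and stability results for the fractional Laplacian via symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under Schwarz symmetrization, solutions to the Dirichlet problem for $(-\Delta)^{\alpha/2}$ are known to increase in mass concentration, but not pointwise. We find the optimal comparison between these two: the means on the balls $B_r$ with weight $(r^2-|x|^2)^{-\beta}$ increase if and only if $\beta\le\alpha/2$. For the spectral operator we prove this with a sharp quadratic remainder in the asymmetries of both the domain and the datum, for every integrable datum. We also characterize all nonnegative radial weights for which a comparison holds, and we determine the best constant in the pointwise estimate.
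\end{abstract}

\maketitle

\section{Introduction and main results}

The purpose of this paper is to identify the form that Talenti's comparison principle takes for the fractional Laplacian, and to estimate its deficit. Let $\Omega$ be a bounded open subset of $\R^N$, $N\ge1$, and let $0<\alpha<2$. Unless otherwise stated, $(-\Delta)^{\alpha/2}$ is the spectral power of the Dirichlet Laplacian. We consider the problem
\begin{equation}\label{P}
(-\Delta)^{\alpha/2}u=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
together with the radial one
\begin{equation}\label{Psym}
(-\Delta)^{\alpha/2}\phi=f^\#\quad\text{in }\Omega^\#,\qquad \phi=0\quad\text{on }\partial\Omega^\#.
\end{equation}
Here $\Omega^\#=B_R$ is the centered ball with the measure of $\Omega$, and $f^\#$ is the Schwarz rearrangement of $|f|$.

For $\alpha=2$, Talenti \cite{T} proved that $u^\#\le\phi$. For $\alpha<2$ and $f\in L^{2N/(N+\alpha)}(\Omega)$, Di Blasio and Volzone \cite[Theorem 1.1]{DV} obtained the comparison of mass concentrations
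\begin{equation}\label{conc}
\int_{B_r}u^\#\,dx\le\int_{B_r}\phi\,dx\qquad\forall r\in(0,R].
\end{equation}
Results of this form were later proved for parabolic equations \cite{VV}, for Neumann conditions \cite{V}, and for the \emph{restricted} fractional Laplacian, that is the operator of $\R^N$ acting on functions which vanish outside $\Omega$ \cite{SVV,FV}. For the latter operator, Ferone and Volzone \cite{FV} gave one-dimensional counterexamples to $u^\#\le\phi$, and in this sense they regard \eqref{conc} as optimal. El Karrouchi and Weth \cite{EW} showed that the pointwise inequality fails in every dimension. In the local case, a sharp quantitative version of the resulting $L^p$ estimates has recently been found, for bounded data, by Acampora, Lamboley and Mazari-Fouquer \cite{ALM}, improving on \cite{ABMP}.

We show that a comparison strictly stronger than \eqref{conc} holds for every $\alpha$. For $\beta<1$ and $0<r\le R$ set
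\[
\M_r^\beta(h):=\Big(\int_{B_r}\frac{dx}{(r^2-|x|^2)^{\beta}}\Big)^{-1}\int_{B_r}\frac{h(x)\,dx}{(r^2-|x|^2)^{\beta}} .
\]
Up to power weights, this is a Riemann--Liouville integral of order $1-\beta$ in the variable $r^2$. The value $\beta=0$ gives the means compared in \eqref{conc}, and $\beta\to1$ gives the value at $|x|=r$ of a continuous radial function. The distance from the symmetric configuration will be measured by
\[
\mathcal R(\Omega,f):=\inf_{z\in\R^N}\Big\{\|f\|_{L^1}\frac{|\Omega\triangle(z+\Omega^\#)|^2}{|\Omega|^2}
+|\Omega|^{-\frac2N}\int_0^\infty\mu_f(t)^{\frac2N-1}\big|\{|f|>t\}\triangle(z+\{f^\#>t\})\big|^2dt\Big\},
\]
where $\mu_f(t)=|\{|f|>t\}|$ and the integrand is zero when $\mu_f(t)=0$. The last integral is the asymmetry introduced in \cite{ALM}. Our main result is the following.

\begin{theorem}\label{main}
Let $0<\alpha<2$ and $f\in L^1(\Omega)$, and let $u$, $\phi$ be the solutions to \eqref{P}, \eqref{Psym}. There is $c>0$, depending only on $N$ and $\alpha$, such that for all $\beta\le\alpha/2$
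\begin{equation}\label{mainineq}
\M_r^{\beta}(u^\#)+c\,|\Omega|^{\frac\alpha N-1}\,\mathcal R(\Omega,f)\le\M_r^{\beta}(\phi)\qquad\forall r\in(0,R].
\end{equation}
In particular, if $f\not\equiv0$ and $\M_r^\beta(u^\#)=\M_r^\beta(\phi)$ for one $r$, then after a translation $\Omega=\Omega^\#$ and $|f|=f^\#$ up to null sets.
\end{theorem}

The strongest case is $\beta=\alpha/2$. It joins \eqref{conc}, which corresponds to $\alpha\to0$, with Talenti's inequality, which corresponds to $\alpha\to2$. To our knowledge the remainder is new even for $\beta=0$. Its exponents are sharp (the one of the domain for $N\geq2$, see Subsection \ref{ss:sharp}), and unlike in \cite{ALM} the constant does not involve $\|f\|_{L^\infty}$. The range of $\beta$ is sharp as well, and we can in fact describe all the admissible weights.

\begin{theorem}\label{opt}
Fix $R>0$.
\begin{itemize}
\item[(i)] Let $g\in L^1(B_R)$ be radial and nonnegative. The inequality $\int u^\#g\,dx\le\int\phi\,g\,dx$ holds for all $\Omega$ with $\Omega^\#=B_R$ and all $f\in L^1(\Omega)$ if and only if the solution to \eqref{P} in $B_R$ with datum $g$ is radially nonincreasing.
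\item[(ii)] For every $\beta\in(\alpha/2,1)$ and $r\in(0,R)$ there is a smooth positive radial $f$ on $\Omega=B_R$ such that $\M_r^\beta(u^\#)>\M_r^\beta(\phi)$.
\end{itemize}
\end{theorem}

A pointwise estimate survives at the price of a constant. Let $\mathcal G(r)$ be the value at $|x|=r$ of the Green function of \eqref{Psym} with pole at the origin, and let
\[
\operatorname{Cap}(r):=\inf\big\{\|(-\Delta)^{\alpha/4}v\|^2_{L^2(B_R)}:\ v\ge1\text{ a.e. in a neighborhood of }\overline B_r\big\}.
\]

\begin{theorem}\label{point}
In the setting of Theorem \ref{main}, for $0<|x|=r<R$ we have
\[
u^\#(x)\le\mathsf C(r)\,\phi(x),\qquad \mathsf C(r):=\frac1{\operatorname{Cap}(r)\,\mathcal G(r)}.
\]
For each $r$ this constant is the best possible, even among smooth data on $\Omega=B_R$.
\end{theorem}

Finally, the comparison of \cite{SVV,FV} can be strengthened in the same way.

\begin{theorem}\label{restr}
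For the restricted fractional Laplacian we have $\M_r^\beta(u^\#)\le\M_r^\beta(\phi)$ for all $f\in L^1(\Omega)$, $\beta\le\alpha/2$ and $r\in(0,R]$. Moreover Theorem \ref{opt} holds for this operator too.
\end{theorem}

We do not prove a remainder estimate for the restricted operator (for its first eigenvalue, see \cite{GNR}). Also, optimality in Theorems \ref{opt} and \ref{point} refers to the class of all data. We do not know whether $u^\#\le\phi$ holds for $f\equiv1$.

The plan of the paper is as follows. Section 2 collects the tools. In Section 3 we prove the comparison result, and in Section 4 we estimate its deficit and complete the proof of Theorem \ref{main}. Section 5 contains the optimality results and the case of the restricted operator. Section 6 is devoted to the best constant in the pointwise estimate.

\section{Preliminaries}

By scaling we assume from now on that $R=1$. We put $B:=B_1$, $s:=\alpha/2$ and $\sigma:=1-s$. Functions are extended by zero outside their domain, $\la h,k\ra:=\int hk\,dx$, and we write $h(\rho)$ for the value of a radial function at $|x|=\rho$. The positive constants $c,C$ may change from line to line and, unless a subscript is added, depend only on $N$ and $\alpha$.

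\subsection{Operators and definitions}

Let $A_\Omega$ be the Dirichlet Laplacian, with form domain $H^1_0(\Omega)$ and eigenvalues $\lambda_k(\Omega)$. Set $P^\Omega_t:=e^{-tA_\Omega}$. Its kernel is nonnegative and bounded by the Gaussian kernel $p_t(x-y)$. For $f\in L^1(\Omega)$ the solution to \eqref{P} is
\begin{equation}\label{G}
u=G_\Omega f:=A_\Omega^{-s}f=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}P_t^\Omega f\,dt .
\end{equation}
The operator $G_\Omega$ is symmetric, positivity preserving and bounded on $L^p(\Omega)$ for $1\le p\le\infty$. For the data considered in \cite{DV} it gives the weak solution. By subordination, $S^\Omega_t:=e^{-tA_\Omega^s}$ is an average of the operators $P^\Omega_\tau$ with respect to a probability measure independent of $\Omega$. It is strongly continuous on $L^1(\Omega)$, and by the spectral theorem and density
\begin{equation}\label{duh}
G_\Omega f-S_t^\Omega G_\Omega f=\int_0^tS^\Omega_\tau f\,d\tau\qquad\forall f\in L^1(\Omega).
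\end{equation}
When $\Omega=B$ we simply write $A,P_t,S_t,G$.

For $\chi\in C_c^\infty(B)$ we have $A^\sigma\chi=\frac{\sigma}{\Gamma(s)}\int_0^\infty(\chi-P_t\chi)\,t^{-1-\sigma}dt$. The same formula with $p_t*\chi$ in place of $P_t\chi$ gives the fractional Laplacian of $\R^N$, denoted by $(-\Delta)^\sigma_{\R^N}$. Hence, in $B$,
\begin{equation}\label{E}
G(-\Delta\chi)=A^\sigma\chi=(-\Delta)^\sigma_{\R^N}\chi+E\chi,\qquad E\chi:=\frac{\sigma}{\Gamma(s)}\int_0^\infty(p_t*\chi-P_t\chi)\,\frac{dt}{t^{1+\sigma}} .
\end{equation}
The fact that $E\chi\ge0$ for $\chi\ge0$ is due to Musina and Nazarov \cite{MN}.

\subsection{Rearrangements and the heat semigroup}

As usual $h^*(m):=\inf\{t\ge0:\mu_h(t)\le m\}$ and $h^\#(x):=h^*(\omega_N|x|^N)$, where $\omega_N=|B|$. We denote by $\K$ the cone of nonnegative, radially nonincreasing functions in $L^1(B)$, and we identify its elements with their right continuous representatives. We write $h\prec k$ if $\int_0^mh^*\le\int_0^mk^*$ for all $m>0$. The following facts can be found in \cite[Chapter 2]{BS}. If $h\prec k$, then
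\begin{equation}\label{HL}
\la\psi,h\ra\le\la\psi,h^\#\ra\le\la\psi,k^\#\ra\qquad\forall\psi\in\K .
\end{equation}
Moreover, given $0\le u\in L^1(\Omega)$ and $\psi\in\K$, there is $\zeta\ge0$ on $\Omega$ such that
\begin{equation}\label{ryff}
\zeta^\#=\psi,\qquad\la\zeta,u\ra=\la\psi,u^\#\ra .
\end{equation}

We shall use the classical symmetrization properties of the heat semigroup, which follow from Trotter's formula and the Brascamp--Lieb--Luttinger inequality (see \cite{BLL,BM}):
\begin{equation}\label{H}
\la k,P_t^\Omega h\ra\le\la k^\#,P_th^\#\ra\quad\forall h,k\ge0,\qquad\qquad P_t\K\subset\K .
\end{equation}
By subordination they hold for $S_t^\Omega$ as well. Together with \eqref{HL} they give $P_t^\Omega h\prec P_th^\#$.

\subsection{Radial functions on the ball}

Let $\mathcal T$ be the class of functions in $C_c^\infty(B)\cap\K$ which are constant near the origin. They are exactly the functions
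\begin{equation}\label{chi}
\chi(\rho)=\int_\rho^1\tau^{1-N}\theta(\tau)\,d\tau,\qquad0\le\theta\in C_c^\infty(0,1).
\end{equation}
For radial $h\in L^1(B)$ we have $\la h,-\Delta\chi\ra=N\omega_N\int_0^1h\,\theta'\,d\rho$. Therefore
\begin{equation}\label{crit}
h\text{ is radially nonincreasing}\iff\la h,-\Delta\chi\ra\ge0\quad\forall\chi\in\mathcal T.
\end{equation}

Put $\lambda:=\lambda_1(B)$, and let $\varphi>0$ be the first eigenfunction of $A$, with $\|\varphi\|_2=1$. Since $-\rho^{N-1}\varphi'(\rho)=\lambda\int_0^\rho\tau^{N-1}\varphi\,d\tau$, we have $c\rho\le-\varphi'(\rho)\le C\rho$. It follows that
\begin{equation}\label{C2}
C\|h\|_{C^2}\,\varphi\pm h\in\K\qquad\text{for all radial }h\in C^2(\overline B)\text{ vanishing on }\partial B .
\end{equation}

\begin{lemma}\label{large}
There are $T,c_0>0$, depending only on $N$, such that $e^{\lambda t}P_th-c_0\|h\|_1\varphi\in\K$ for all $h\in\K$ and $t\ge T$. In particular $G1-c\varphi\in\K$.
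\end{lemma}

\begin{proof}
Write $e^{\lambda t}P_th=\la h,\varphi\ra\varphi+h_t$. By the spectral decomposition and parabolic regularity, $\|h_t\|_{C^2(\overline B)}\le Ce^{-(\lambda_2(B)-\lambda)t}\|h\|_1$ for $t\ge1$. Chebyshev's integral inequality gives $\la h,\varphi\ra\ge\|h\|_1\|\varphi\|_1/\omega_N$. So the first claim follows from \eqref{C2}, and the second from \eqref{G} and \eqref{H}.
\end{proof}

\subsection{Stability of the first eigenfunction}

We recall the Faber--Krahn and Krahn--Szeg\H{o} inequalities (see \cite{He}): if $|\Omega|=|B|$, then
\begin{equation}\label{KS}
\lambda_1(\Omega)\ge\lambda,\qquad\lambda_2(\Omega)\ge2^{2/N}\lambda .
\end{equation}
We also need the following refinement, due to Allen, Kriventsov and Neumayer \cite[Theorem 1.1]{AKN}, of the sharp quantitative Faber--Krahn inequality of \cite{BDV}.

\begin{proposition}\label{akn}
Let $\Omega$ be a bounded open set with $|\Omega|=|B|$, and let $v\ge0$ be a first eigenfunction of $A_\Omega$ with $\|v\|_2=1$. Then there is $z\in\R^N$ such that
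\[
|\Omega\triangle(z+B)|^2+\|v-\varphi(\cdot-z)\|_2^2\le C\,(\lambda_1(\Omega)-\lambda).
\]
\end{proposition}

The cited theorem covers $N\ge2$. For $N=1$ the statement is elementary. Indeed, we may assume the right-hand side small, so that $v$ is supported in the longest component of $\Omega$. If this has length $2-\varepsilon$ and center $z$, the left-hand side is $O(\varepsilon^2)$, while $\lambda_1(\Omega)-\lambda\ge c\varepsilon$.

\section{Comparison result}

We begin with a general principle. For the restricted operator it is, in essence, a dual form of the first step of the proof in \cite{FV}, where the integrals over balls of the fractional Laplacian of $u^\#$ are estimated.

\begin{proposition}\label{master}
Let $g\in L^1(B)$ be such that $Gg\in\K$. Then
\begin{equation}\label{gineq}
\la g,u^\#\ra\le\la g,\phi\ra
\end{equation}
for every nonnegative $f\in L^\infty(\Omega)$. If in addition $g\ge0$, then \eqref{gineq} holds for every $f\in L^1(\Omega)$.
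\end{proposition}

\begin{proof}
Let $0\le f\in L^\infty(\Omega)$ and $\psi\in\K$, and take $\zeta$ as in \eqref{ryff}. Multiplying \eqref{duh} by $\zeta$ and using \eqref{H}, we find
\[
\la\psi,u^\#\ra=\la\zeta,S_t^\Omega u\ra+\int_0^t\la\zeta,S^\Omega_\tau f\ra\,d\tau\le\la\psi,S_tu^\#\ra+\int_0^t\la\psi,S_\tau f^\#\ra\,d\tau,
\]
that is
\begin{equation}\label{flux}
\frac1t\la\psi-S_t\psi,u^\#\ra\le\frac1t\int_0^t\la S_\tau\psi,f^\#\ra\,d\tau .
\end{equation}
Choose $\psi=Gg$. By \eqref{duh}, $(\psi-S_t\psi)/t\to g$ in $L^1(B)$ as $t\to0$. Since $u^\#$ and $f^\#$ are bounded, we obtain $\la g,u^\#\ra\le\la Gg,f^\#\ra=\la g,\phi\ra$.

If $g\ge0$ and $f\in L^1(\Omega)$, we apply this to $\min\{|f|,n\}$. We conclude by monotone convergence and the inequality $|u|\le G_\Omega|f|$.
\end{proof}

Let $g_r$ be the probability density proportional to $(r^2-|x|^2)_+^{-s}$, so that $\M_r^s(h)=\la g_r,h\ra$. This choice is suggested by a theorem of M.~Riesz: for $N>\alpha$, $g_r$ is the normalized equilibrium measure of $B_r$ for the kernel $|x|^{\alpha-N}$ (see \cite{L}). The property we need holds in all dimensions.

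\begin{lemma}\label{abel}
For all $\chi\in\mathcal T$ and $r>0$ we have $\la g_r,(-\Delta)^\sigma_{\R^N}\chi\ra\ge0$.
\end{lemma}

\begin{proof}
Put $q:=(-\Delta)^\sigma_{\R^N}\chi$. The Green--Poisson formula for $(-\Delta)^\sigma_{\R^N}$ in $B_r$ (see \cite{BGR,Bu}), evaluated at the center, reads
\[
\chi(0)=k_1\int_{|y|>1}\frac{\chi(ry)\,dy}{|y|^N(|y|^2-1)^\sigma}+k_2\int_{B_r}\frac{q(y)}{|y|^{N-2\sigma}}\int_0^{r^2/|y|^2-1}\frac{t^{\sigma-1}\,dt}{(1+t)^{N/2}}\,dy ,
\]
where $k_1,k_2>0$ depend only on $N$ and $\sigma$. With the substitution $t=\rho^2/|y|^2-1$, the last term becomes
\[
2k_2\int_0^r\rho^{1-N}J(\rho)\,d\rho,\qquad J(\rho):=\int_{B_\rho}(\rho^2-|y|^2)^{-s}q(y)\,dy .
\]
The first term is nonincreasing in $r$, so the last one is nondecreasing. Since $J$ is continuous, $J\ge0$.
\end{proof}

\begin{theorem}\label{comp}
Let $0\le f\in L^1(\Omega)$ and set $\delta:=\la\varphi,\phi-u^\#\ra$. Then $\delta\ge0$, and for all $\beta\le s$ and $r\in(0,1]$
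\begin{equation}\label{compineq}
\M_r^\beta(\phi)-\M_r^\beta(u^\#)\ge c\,\delta .
\end{equation}
\end{theorem}

\begin{proof}
As $G\varphi=\lambda^{-s}\varphi\in\K$, Proposition \ref{master} gives $\delta\ge0$.

For $t$ large and $x,y\in B$, the kernel of $P_t$ is at most $Ce^{-\lambda t}$, while $p_t(x-y)\ge ct^{-N/2}$. Hence $E\chi\ge c\int\chi$ in $B$ for every $\chi\in\mathcal T$. By \eqref{E} and Lemma \ref{abel},
\[
\la Gg_r,-\Delta\chi\ra\ge\la g_r,E\chi\ra\ge c\int\chi\,dx\ge c_1\la\varphi,-\Delta\chi\ra ,
\]
with $c_1>0$ independent of $r$. By \eqref{crit} the function $Gg_r-c_1\varphi$ is radially nonincreasing. It is bounded below by $-c_1\varphi$, which vanishes on $\partial B$, so it belongs to $\K$. Proposition \ref{master} with $g=g_r-c_1\lambda^s\varphi$ now gives \eqref{compineq} for $\beta=s$ and bounded $f$.

For unbounded $f$ we truncate and use monotone convergence in each term. All terms are finite, because functions in $\K$ are bounded away from the origin.

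Finally, for $\beta<s$ the Beta integral gives
\[
(r^2-|x|^2)_+^{-\beta}=C_{\beta}\int_0^r(r^2-\rho^2)^{s-\beta-1}(\rho^2-|x|^2)_+^{-s}\,\rho\,d\rho .
\]
Thus $\M_r^\beta$ is an average of the means $\M^s_\rho$, $\rho<r$, and \eqref{compineq} follows with the same constant.
\end{proof}

\begin{remark}\rm
The comparison of \cite[Theorem 3.1]{DV} between the $\alpha$-harmonic extensions $w$ of $u$ and $v$ of $\phi$ improves in the same way. By \cite{ST}, $w(\cdot,y)=G_\Omega Q_y^\Omega f$, where $Q^\Omega_y$ is an average of the $P_t^\Omega$ with a weight independent of $\Omega$. Hence $Q_y^\Omega f\prec Q_y^Bf^\#\in\K$. By \eqref{gineq} and \eqref{HL},
\[
\M_r^s(w^\#(\cdot,y))\le\la Gg_r,(Q_y^\Omega f)^\#\ra\le\la Gg_r,Q_y^Bf^\#\ra=\M_r^s(v(\cdot,y))\qquad\forall y>0 .
\]
\end{remark}

\section{Stability results}

In this section we show that $\mathcal R(\Omega,f)\le C\delta$. Replacing $f$ by $|f|$ increases $u^\#$ and changes neither $\phi$ nor $\mathcal R$. By homogeneity we may therefore assume that $f\ge0$ and $\|f\|_1=1$. Then $\mathcal R\le C$, so we may also assume that $\delta\le\delta_*$, with $\delta_*=\delta_*(N,\alpha)$ as small as needed.

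Take $\zeta$ as in \eqref{ryff} with $\psi=\varphi$, and put
\[
W(t):=e^{\lambda t}P_t^\Omega\zeta,\qquad D(t):=\la\varphi,f^\#\ra-\la W(t),f\ra .
\]
By \eqref{H} we have $W(t)\prec\varphi$ and $D(t)\ge0$. By \eqref{G},
\begin{equation}\label{deltaD}
\delta=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-\lambda t}D(t)\,dt .
\end{equation}

The first step is to prove that $W$ is within $\sqrt\delta$ of $\varphi$, and that its radial part is, in a weak sense, within $\delta$.

\begin{lemma}\label{close}
After a translation of $\Omega$ and $f$ we have $|\Omega\triangle B|^2\le C\delta$ and, for $0\le t\le2$,
\begin{equation}\label{L2}
\|W(t)-\varphi\|_2^2\le C\delta,\qquad\la\varphi,\varphi-W(t)\ra\le C\delta .
\end{equation}
Moreover, for the same $t$ and every radial $h\in C_c^2(B)$,
\begin{equation}\label{rad}
|\la h,\varphi-W(t)\ra|\le C\|h\|_{C^2}\,\delta .
\end{equation}
\end{lemma}

\begin{proof}
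By Lemma \ref{large}, $e^{\lambda T}P_Tf^\#=c_0\varphi+k$ with $k\in\K$. Testing this with $\varphi$ gives $\la\varphi,f^\#\ra=c_0+\la\varphi,k\ra$. For $\tau\geq0$, \eqref{H} and \eqref{HL} yield
\[
\la W(T+\tau),f\ra=\la W(\tau),e^{\lambda T}P_T^\Omega f\ra\le\la W(\tau)^\#,c_0\varphi+k\ra\le c_0\|W(\tau)\|_2+\la\varphi,k\ra .
\]
Hence $D(T+\tau)\ge c_0(1-\|W(\tau)\|_2)$. By \eqref{KS}, $\|W(\tau)\|_2$ is nonincreasing. Integrating over $2<\tau<3$ and using \eqref{deltaD}, we get
\begin{equation}\label{norm}
0\le1-\|W(t)\|_2^2\le C\delta\qquad\text{for }0\le t\le2 .
\end{equation}

Let $a_j$ be the Fourier coefficients of $\zeta$ with respect to the eigenfunctions of $A_\Omega$, the first of which, $v$, is chosen nonnegative. Then $\sum a_j^2=1$, $a_1\ge0$, and \eqref{norm} for $t=1$ reads
\[
\sum_ja_j^2\big(1-e^{-2(\lambda_j(\Omega)-\lambda)}\big)\le C\delta .
\]
For $\delta_*$ small this implies $\lambda_1(\Omega)-\lambda\le C\delta$. By \eqref{KS} it also implies $1-a_1^2\le C\delta$. Thus $\|\zeta-v\|_2^2=2-2a_1\le C\delta$, and for $t\le2$
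\[
\|W(t)-v\|_2\le\|\zeta-v\|_2+1-e^{-(\lambda_1(\Omega)-\lambda)t}\le C\sqrt\delta .
\]
We translate so that $z=0$ in Proposition \ref{akn}. This gives the bound on $|\Omega\triangle B|$ and the first inequality in \eqref{L2}. The second follows from \eqref{norm} and the identity
\[
2\la\varphi,\varphi-W\ra=\|W-\varphi\|_2^2+1-\|W\|_2^2 .
\]
Finally, $\la\psi,\varphi-W(t)\ra\ge0$ for all $\psi\in\K$, by \eqref{HL}. Taking for $\psi$ the two functions in \eqref{C2}, we obtain \eqref{rad}.
\end{proof}

Now fix a probability density $\gamma\in C_c^\infty(1,2)$. For a set $F\subset\R^N$ of finite measure define
\[
\xi:=\int_1^2\gamma(t)W(t)\,dt,\qquad\Phi(m):=\int_0^m\varphi^*,\qquad d(F):=\Phi(|F|)-\int_F\xi\,dx .
\]
Since $W(t)\prec\varphi$, we have $d(F)\ge0$. By the layer cake formula and \eqref{deltaD},
\begin{equation}\label{cake}
\int_0^\infty d(\{f>t\})\,dt=\int_1^2\gamma(t)D(t)\,dt\le C\delta .
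\end{equation}

The next lemma is the key estimate. The factor $m$ in its last term is what allows unbounded data.

\begin{lemma}\label{sets}
If $0<\rho\le1$ and $|F|=|B_\rho|=m$, then
\[
m^{\frac2N-1}|F\triangle B_\rho|^2\le C\big(d(F)+\delta m\big).
\]
\end{lemma}

\begin{proof}
Put $a:=|F\triangle B_\rho|\le2m$. The Gaussian bound gives
\begin{equation}\label{dom}
W(t+\tau)\le e^{\lambda\tau}p_\tau*W(t)\quad\text{in }\R^N .
\end{equation}
Letting $\tau\to0$, we see that $(\partial_t-\Delta-\lambda)W\le0$ in the sense of distributions in $\R^N\times(0,\infty)$. On the other hand $(\Delta+\lambda)\varphi=0$ in $B$.

\smallskip
\emph{Case 1: $\rho\ge1/4$.} We first show that $b(r):=d(B_r)$ satisfies
\begin{equation}\label{supb}
b(r)\le C\delta\qquad\text{for }1/4\le r\le1 .
\end{equation}
Let $y(r,t):=\int_{B_r}(\varphi-W(t))\,dx\ge0$ and $e(r):=\int_1^2y(r,t)\,dt$, so that $0\le b\le Ce$. Since $\int_0^1(-\varphi'(r))\,y(r,t)\,dr=\la\varphi,\varphi-W(t)\ra$, \eqref{L2} gives $\int_{1/4}^1e\,dr\le C\delta$.

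Multiplying the differential inequality for $\varphi-W$ by $\gamma$ and integrating in time, we find
\[
\Delta(\varphi-\xi)\le-\int_1^2(\gamma'+\lambda\gamma)(\varphi-W(t))\,dt\quad\text{in }\mathcal D'(B).
\]
We test this with the functions \eqref{chi} and obtain $(r^{1-N}b')'\le Cr^{1-N}e$ in $\mathcal D'(0,1)$. If $b$ and $e$ are regarded as functions of the volume $\omega_Nr^N$, this means that $b''\le Ce$ on the interval $I=(|B_{1/4}|,|B|)$.

Let $b_1$ solve $-b_1''=Ce$ in $I$ with zero boundary values. Then $0\le b_1\le C\delta$. The function $b+b_1$ is concave and nonnegative, so its maximum is at most twice its mean, which is at most $C\delta$. This proves \eqref{supb}.

We now compare $F$ and $B_\rho$ through their union and intersection, as is done in \cite{ALM}. From $d(F\cap B_\rho)\geq 0$ and $d(F\cup B_\rho)\ge0$ we get
\[
d(F)+d(B_\rho)\ge2\Phi(m)-\Phi(m-\tfrac a2)-\Phi(m+\tfrac a2)\ge\int_0^{a/2}\big(\varphi^*(m-\tau)-\varphi^*(m)\big)\,d\tau\ge ca^2 .
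\]
In the last step we used $\varphi(r)-\varphi(\rho)\ge c(\rho^2-r^2)\ge c(\rho^N-r^N)$ for $r<\rho$. As $m\ge c$, the claim follows from \eqref{supb}.

\smallskip
\emph{Case 2: $\rho<1/4$.} Here we need a pointwise upper bound for $\xi$. Take nonnegative cutoff functions $\theta_1\in C_c^\infty(B_{1/2})$, radial, and $\theta_2\in C_c^\infty(-1,1)$, both equal to $1$ near the origin. Set
\[
Z(x,\tau):=\theta_1(x)\,\theta_2(\tau)\,e^{\lambda\tau}p_\tau(x)\quad\text{for }\tau>0,\qquad Z:=0\quad\text{for }\tau\le0 .
\]
Then $(\partial_\tau-\Delta-\lambda)Z$ equals the Dirac mass at the origin minus a smooth function $H$. This function is radial in $x$ and has compact support in $B_{1/2}\times[0,1)$.

Let $\star$ denote convolution in space and time. Since $Z\ge0$, we have $W\le H\star W$ for $t>1$. Similarly, $\varphi=H\star\varphi$ for $|x|<1/2$. Consequently
\[
\xi\le\varphi+\eta\quad\text{a.e. in }B_{1/2},\qquad\eta:=\int_1^2\gamma(t)\int_0^1H(\cdot,\tau)*\big(W(t-\tau)-\varphi\big)\,d\tau\,dt .
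\]
We apply \eqref{L2}, and then \eqref{rad} with $h=H(\cdot,\tau)$ and with $h=\mathbf 1_{B_\rho}*H(\cdot,\tau)$. This gives
\begin{equation}\label{eta}
|\nabla\eta|\le C\sqrt\delta,\qquad|\eta(0)|\le C\delta,\qquad\Big|\int_{B_\rho}\eta\,dx\Big|\le C\delta m .
\end{equation}

Outside $B_{1/2}$ a rougher bound is enough. By \eqref{dom} and \eqref{L2}, $\xi\le e^{\lambda\tau}p_\tau*\varphi+C_\tau\sqrt\delta$ for $0<\tau<1$. As $\tau\to0$, $e^{\lambda\tau}p_\tau*\varphi\to\varphi$ uniformly. Choosing first $\tau$ and then $\delta_*$ small, we get $\xi\le\varphi(1/3)$ for $|x|\ge1/2$.

Hence, setting $\ell(x):=\min\{|x|,1/3\}$ and $\hat\eta:=\eta\mathbf 1_{B_{1/2}}$, we have a.e. in $\R^N$
\[
\xi\le\varphi(\ell)+\hat\eta,\qquad|\hat\eta|\le C(\delta+\sqrt\delta\,\ell),\qquad|\varphi(\ell)-\varphi(\rho)|\ge2c_2|\ell^2-\rho^2| ,
\]
for some $c_2=c_2(N)>0$. Since $(\ell-\rho)^2\le|\ell^2-\rho^2|$, Young's inequality gives
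\[
|\hat\eta|\le c_2|\ell^2-\rho^2|+C(\delta+\sqrt\delta\,\rho).
\]
Using $|F|=|B_\rho|$ and \eqref{eta}, we conclude that
\begin{align*}
d(F)&\ge\int\big(\varphi(\ell)-\varphi(\rho)+\hat\eta\big)\big(\mathbf 1_{B_\rho}-\mathbf 1_F\big)\,dx-\int_{B_\rho}\eta\,dx\\
&\ge c_2\int_{F\triangle B_\rho}|\ell^2-\rho^2|\,dx-C\sqrt\delta\,\rho\,a-C\delta m .
\end{align*}
The set $B_\rho\setminus F$ has measure $a/2$, and on it $|\ell^2-\rho^2|\ge c\rho^2(1-|x|^N/\rho^N)$. So the last integral is at least $c\rho^2a^2/m$. By Young's inequality again, $d(F)\ge c\rho^2a^2/m-C\delta m$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Lemma \ref{sets} to $F=\{f>t\}$ and integrate in $t$. By \eqref{cake} and $\int_0^\infty\mu_f\,dt=1$,
\[
\int_0^\infty\mu_f(t)^{\frac2N-1}\big|\{f>t\}\triangle\{f^\#>t\}\big|^2dt\le C\delta .
\]
Together with Lemma \ref{close} this gives $\mathcal R(\Omega,f)\le C\delta$, and \eqref{mainineq} follows from Theorem \ref{comp}. In the equality case $\delta=0$, so both the integral above and $|\Omega\triangle B|$ vanish.
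\end{proof}

\section{Optimality results}

\subsection{The admissible weights}

We need the following formula of Dyda \cite{D}. For $0<\nu<1$, $p>-1$ and $|x|<1$,
\begin{equation}\label{dyda}
(-\Delta)^\nu_{\R^N}(1-|x|^2)_+^p=\frac{4^\nu\,\Gamma(\frac N2+\nu)\,\Gamma(p+1)}{\Gamma(\frac N2)\,\Gamma(p+1-\nu)}\;{}_2F_1\Big(\frac N2+\nu,\nu-p;\frac N2;|x|^2\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{opt}]
(i) The condition is sufficient by Proposition \ref{master}. For the converse it is enough to assume the inequality for $\Omega=B$ and smooth positive radial data. Put $\psi:=Gg$.

Let $k\in C_c^\infty(B)$ be radial and nonnegative, and take $f=1+\varepsilon k$, so that $f^\#=1+\varepsilon k^\#$. Since $k$ lies in the domain of every power of $A$, the function $Gk$ belongs to $C^2(\overline B)$ and vanishes on $\partial B$. By Lemma \ref{large} and \eqref{C2},
\[
u=(G1-c\varphi)+(c\varphi+\varepsilon Gk)\in\K
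\]
for small $\varepsilon>0$. Thus $u^\#=u$, and the assumed inequality becomes $\la\psi,k\ra\le\la\psi,k^\#\ra$.

By bounded approximation, $\int_F\psi\le\int_{F^\#}\psi$ for every radial set $F\subset B$. Let $\rho_1<\rho_2$ be Lebesgue points of the profile of $\psi$, and let $\rho\in(\rho_1,\rho_2)$. Choose $F=(B_\rho\setminus F_1)\cup F_2$, where $F_1,F_2$ are thin shells of equal measure around the radii $\rho_1,\rho_2$. Shrinking the shells, we get $\psi(\rho_2)\le\psi(\rho_1)$.

(ii) Let $g=(r^2-|x|^2)_+^{-\beta}$, with $s<\beta<1$ and $r<1$. By the proof of (i) it suffices to show that $Gg$ is not radially nonincreasing. Let $\chi\in\mathcal T$ be supported in $B_r$, with $\chi\le1$. In $B_r$ we have
\[
0\le p_t*\chi-P_t\chi\le1-P_t1\le\min\{1,C_rt\},
\]
so that $E\chi\le C_r$ there. By \eqref{E},
\[
\la Gg,-\Delta\chi\ra\le\int_{B_r}\chi\,(-\Delta)^\sigma_{\R^N}g\,dx+C_r\|g\|_1 .
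\]
Now take $\nu=\sigma$ and $p=-\beta$ in \eqref{dyda}. The constant is negative, because $\Gamma(s-\beta)<0$. The hypergeometric series is positive and grows like $(1-|x|^2)^{-2\sigma-\beta}$, and $2\sigma+\beta>1$. After scaling, we see that the integral above tends to $-\infty$ as $\chi\uparrow\mathbf 1_{B_r}$. The conclusion follows from \eqref{crit}.
\end{proof}

\subsection{Sharpness of the remainder}\label{ss:sharp}

We show that in \eqref{mainineq} neither exponent $2$ can be lowered (the first one when $N\ge2$), and neither can the exponent $\frac2N-1$. Two observations are used.

First, $\delta=\int_0^1(-\varphi'(r))\,|B_r|\,\M_r^0(\phi-u^\#)\,dr$, and $\M_r^0$ is an average of the means $\M_\rho^s$. Hence
\[
\inf_r\big(\M_r^s(\phi)-\M_r^s(u^\#)\big)\le C\delta ,
\]
and it is enough to bound $\delta$ from above. Second, if $F=-F$, then the triangle inequality gives
\[
|B_\rho\triangle(z+B_\rho)|\le|(z+B_\rho)\triangle(-z+B_\rho)|\le2|F\triangle(z+B_\rho)| .
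\]
Therefore $|F\triangle B_\rho|\le3|F\triangle(z+B_\rho)|$ for every $z$.

For the domain, let $N\ge2$ and let $\Omega$ be the ellipsoid with semiaxes $1+\varepsilon,(1+\varepsilon)^{-1},1,\dots,1$. Then $\inf_z|\Omega\triangle(z+B)|\ge c\varepsilon$. Transplanting $\varphi$ to $\Omega$ by the linear map shows that $\lambda_1(\Omega)\le\lambda+C\varepsilon^2$. If $f$ is the positive first eigenfunction of $\Omega$, we get
\[
\delta=\big(\lambda^{-s}-\lambda_1(\Omega)^{-s}\big)\la\varphi,f^\#\ra\le C\varepsilon^2\|f\|_1 .
\]

For the datum, let $\Omega=B$ and $0<2\varepsilon\le\rho\le1/4$. Take $f=\mathbf 1_F$ with $F=B_{\rho-\varepsilon}\cup(B_{\rho'}\setminus B_\rho)$, where $\rho'\le\rho+\varepsilon$ is fixed by $|F|=|B_\rho|$. Then $a=|F\triangle B_\rho|$ is comparable with $\rho^{N-1}\varepsilon$, and
\[
\delta\le\la\varphi,\phi-u\ra=\lambda^{-s}\la\varphi,\mathbf 1_{B_\rho}-\mathbf 1_F\ra\le C\rho\,\varepsilon\,a\le C|F|^{\frac2N-1}a^2 .
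\]

\subsection{The restricted fractional Laplacian}

\begin{proof}[Proof of Theorem \ref{restr}]
In this proof $S_t^\Omega$ is the semigroup of the isotropic $\alpha$-stable process killed outside $\Omega$, and $G_\Omega=\int_0^\infty S_t^\Omega\,dt$. Identity \eqref{duh} still holds, and so does \eqref{H} for $S_t^\Omega$ (see \cite{BM}). Hence Proposition \ref{master} holds with the same proof.

Let $\chi\in\mathcal T$ and $q=(-\Delta)^\sigma_{\R^N}\chi$, so that $(-\Delta)^s_{\R^N}q=-\Delta\chi$. By the Green--Poisson formula in $B$,
\[
G(-\Delta\chi)=q+E\chi ,
\]
where now $E\chi$ is the Poisson integral of the values of $-q$ outside $B$. There
\[
-q(x)=c\int\chi(y)\,|x-y|^{-N-2\sigma}dy\ge0 .
\]
Thus $E\chi\ge0$. Moreover $E\chi\le C_r$ if $\chi\le1$ is supported in $B_r$, $r<1$. The first fact, Lemma \ref{abel} and \eqref{crit} give $Gg_r\in\K$, and the comparison follows as in Theorem \ref{comp}. The second fact shows that the proof of Theorem \ref{opt}(ii) applies.

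It remains to adapt the proof of necessity in Theorem \ref{opt}(i). We take for $k$ a polynomial in $|x|^2$ which is nonnegative in $B$. By \eqref{dyda} with $\nu=s$ and $p=s,s+1,\dots$,
\[
G(1+\varepsilon k)=(1-|x|^2)^s\big(c+\varepsilon Q(|x|^2)\big)
\]
for a polynomial $Q$. This function belongs to $\K$ for small $\varepsilon$, and the rest of the argument is unchanged.
\end{proof}

\section{Best constant in the pointwise estimate}

We return to the spectral operator. Let $\E(v,w):=\la A^{s/2}v,A^{s/2}w\ra$, with domain $\mathcal V$. This is a Dirichlet form (see \cite{FOT}), and $\E(v):=\E(v,v)=\lim_{t\to0}t^{-1}\la v-S_tv,v\ra$. By \eqref{H}, rearrangement maps the domain of $A_\Omega^{s/2}$ into $\mathcal V$ and does not increase the energy.

For $0<\rho<1$, let $h$ be the unique minimizer of $\E$ among the functions with $v\ge1$ a.e. in $B_\rho$. Put $\kappa(\rho):=\E(h)$, so that $\kappa(\rho)\downarrow\operatorname{Cap}(r)$ as $\rho\downarrow r$. By truncation and rearrangement, $h\in\K$ and $h=1$ in $B_\rho$. By minimality,
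\begin{equation}\label{VI}
\E(h,v)\ge0\qquad\text{for all }v\in\mathcal V\text{ with }v\ge0\text{ in }B_\rho .
\end{equation}
In particular $\E(h,v)=0$ if $v=0$ in $B_\rho$. It follows that there is a measure $\nu\ge0$ on $\overline B_\rho$, of mass $\kappa(\rho)$, such that $\E(h,v)=\int v\,d\nu$ for $v\in\mathcal V\cap C^\infty(B)$. Taking $v=G\chi$ with $\chi\in C_c^\infty(B)$, we see that $h=G\nu$.

\begin{proof}[Proof of Theorem \ref{point}]
By monotone convergence we may assume that $0\le f\in L^\infty(\Omega)$, so that $u^\#\in\mathcal V$. Fix $\rho\in(r,1)$. We use \eqref{VI} with $v=u^\#-u^\#(\rho)h$, and then \eqref{flux} with $\psi=h$ and $t\to0$. This gives
\begin{equation}\label{capest}
\kappa(\rho)\,u^\#(\rho)\le\E(h,u^\#)\le\la h,f^\#\ra .
\end{equation}

Let $g\in C_c^\infty(B\setminus\overline B_\rho)$ be a radial probability density, and put $w:=Gg$. In $B_\rho$ we have
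\[
\Delta w=-A^\sigma g=\frac\sigma{\Gamma(s)}\int_0^\infty t^{-1-\sigma}P_tg\,dt\ge0 .
\]
Since $w$ is radial, $w\ge w(0)=\la\mathcal G,g\ra$ in $B_\rho$. Therefore $k:=(w(0)h-w)_+$ vanishes in $B_\rho$, and
\[
\E(k)\le\E(w(0)h-w,k)=-\la g,k\ra\le0 .
\]
Thus $w(0)h\le w$ in $B$. As $\phi\in\K$, \eqref{capest} yields
\[
\la\mathcal G,g\ra\,\kappa(\rho)\,u^\#(\rho)\le\la w,f^\#\ra=\la g,\phi\ra\le\phi(\rho).
\]
We let $g$ concentrate on $\partial B_\rho$, and then let $\rho\downarrow r$. This proves the inequality.

To see that the constant is optimal, take $\Omega=B$ and again $\rho>r$. Approximating $\nu$ by finite sums of Dirac masses and mollifying at a small scale, we find nonnegative $f_n\in C_c^\infty(B)$ of mass $\kappa(\rho)$ with the following properties. They converge weakly to $\nu$, and their supports lie in a fixed compact subset of $B$ and have measure tending to zero.

In \eqref{G}, the part $t<\varepsilon$ has norm $O(\varepsilon^s)$ as an operator from measures to $L^1$, and the rest has a continuous kernel. Hence $u_n=Gf_n\to h$ in $L^1(B)$, and so $u_n^\#\to h$ in $L^1(B)$. These functions are monotone and $h=1$ in $B_\rho$, so $u_n^\#(r)\to1$. On the other hand $f_n^\#$ concentrates at the origin, whence $\phi_n(r)\to\kappa(\rho)\mathcal G(r)$. It remains to let $\rho\downarrow r$.
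\end{proof}

\begin{remark}\rm
No bound uniform in $r$ is possible. The function $v=\min\{1,2(1-|x|)/(1-r)\}$ gives
\[
\operatorname{Cap}(r)\le\|v\|_2^{2-2s}\|\nabla v\|_2^{2s}\le C(1-r)^{-s}.
\]
Moreover $\mathcal G$ is subharmonic away from the origin and vanishes on $\partial B$, so $\mathcal G(r)\le C(1-r)$ for $r\ge1/2$. Hence $\mathsf C(r)\ge c(1-r)^{\alpha/2-1}$ as $r\to1$.
\end{remark}

\begin{example}\rm
Let us compute the limit of $\mathsf C$ as $r/R\to0$ when $N>\alpha$. By scaling we may fix $r=1$ and let $R\to\infty$. The heat kernel of $B_R$ increases to the Gaussian one. So $\mathcal G(1)$ increases to the constant $k_{N,\alpha}$ of the Riesz kernel $k_{N,\alpha}|x|^{\alpha-N}$, and $\operatorname{Cap}(1)$ decreases to the Riesz capacity $\kappa_\infty$ of $\overline B_1$. The equilibrium measure is $\kappa_\infty g_1$, and its potential equals $1$ at the origin. Therefore
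\[
\lim_{r/R\to0}\mathsf C(r)=\int g_1(x)\,|x|^{\alpha-N}dx=\frac{\Gamma(\frac\alpha2)\,\Gamma(\frac{N-\alpha}2+1)}{\Gamma(\frac N2)} .
\]
The same capacity was used by Tang and Wang \cite{TW} to obtain sharp weak type estimates for Riesz potentials. For $N\ge2$ the limit tends to Talenti's constant $1$ as $\alpha\to2$. For $\sqrt{-\Delta}$ in dimension three it equals $2$.
\end{example}

\end{document}
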